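\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nm}[1]{\|#1\|}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The maximal subspace of an arbitrary semigroup]{The maximal subspace of strong continuity of an arbitrary composition semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

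\begin{document}

\begin{abstract}
We determine the maximal subspace of strong continuity of every composition semigroup on the spaces $M_\alpha(D^p_s)$, a scale that contains $BMOA$, the Bloch space, the $Q_s$ spaces and the analytic Morrey spaces. The description involves only the infinitesimal generator, and it holds for all $0<p<\infty$, $s>\max\{-1,p-2\}$ and $0\le\alpha<(s+2-p)/p$.

It follows that the characterization by Chalmoukis and Moreno of the semigroups whose maximal subspace is the closure of the polynomials is true without their restrictions on the parameters. For $\alpha>0$ we also decide when the maximal subspace of one semigroup contains that of another. Along the way we prove that every semigroup acts boundedly on the weighted Dirichlet space $D^p_s$ for all $s>\max\{-1,p-2\}$. This is false for general univalent self-maps and, when $1<p<2$, for $s=p-2$.
\end{abstract}

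\maketitle

\section{Introduction}

A semigroup $(\phi_t)_{t\ge0}$ of holomorphic self-maps of the unit disk $\D$ is the flow of a holomorphic vector field $G$, its infinitesimal generator. It acts on holomorphic functions through the operators $C_tf=f\circ\phi_t$. All semigroups in this paper are non-trivial, that is, $G\not\equiv0$. Berkson and Porta \cite{BP} proved that $(C_t)$ is always strongly continuous on the Hardy spaces. The same holds on the Dirichlet space \cite{SisD} and on many other spaces in which the polynomials are dense; see \cite{SisS}.

On a non-separable space $X$ strong continuity usually fails, and the object of interest is the maximal subspace of strong continuity
\[
[\phi_t,X]=\{f\in X:\ \lim_{t\to0^+}\nm{f\circ\phi_t-f}_X=0\}.
\]
Sarason's theorem \cite{Sar} says that $[e^{it}z,BMOA]=VMOA$. Blasco et al.\ \cite{Bl08,Bl13} asked which other semigroups have this property, on $BMOA$ and on the Bloch space $\B$, and Chalmoukis and Daskalogiannis \cite{CD} gave the answer. The corresponding question was studied for mixed norm spaces \cite{ACR}, Morrey spaces \cite{GMS}, $Q_s$ spaces \cite{WW} and the spaces $BMOA_p$ \cite{DG}.

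The most general result is due to Chalmoukis and Moreno \cite{CM}. To state it, put
\[
f^\flat(z)=(1-|z|^2)|f'(z)|,\qquad \sigma_a(z)=\frac{a-z}{1-\bar az},\qquad d\lambda(z)=\frac{dA(z)}{(1-|z|^2)^2}.
\]
For $0<p<\infty$ and $s>-1$, the weighted Dirichlet space $D^p_s$ consists of the holomorphic functions with $\int_\D|f'|^p(1-|z|^2)^s\,dA<\infty$. Given $\alpha\ge0$ and a measurable function $u\ge0$, let
\[
\nm{u}_a=(1-|a|^2)^\alpha\Big(\int_\D u^p\,(1-|\sigma_a|^2)^{s+2-p}\,d\lambda\Big)^{1/p},\qquad \nm{u}_*=\sup_{a\in\D}\nm{u}_a .
\]
By a change of variables, $\nm{f^\flat}_a$ is $(1-|a|^2)^\alpha$ times the $D^p_s$ seminorm of $f\circ\sigma_a$. The space $M_\alpha(D^p_s)$ is defined by the finiteness of $|f(0)|+\nm{f^\flat}_*$, which is a quasi-norm if $p<1$. Its subspace $m_\alpha(D^p_s)$ is defined by the condition $\nm{f^\flat}_a\to0$ as $|a|\to1$. We work in the range
\begin{equation}\label{range}
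0<p<\infty,\qquad s>\max\{-1,p-2\},\qquad 0\le\alpha<\frac{s+2-p}{p},
\end{equation}
where $M_\alpha(D^p_s)$ is one of Zhao's spaces $F(p,q,s)$ \cite{Zhao}. For larger $\alpha$ it is just $D^p_s$. The scale includes $Q_s=M_0(D^2_s)$, and hence $BMOA$ and $\B$, as well as $BMOA_p=M_0(D^p_{p-1})$ and the Morrey spaces $M_\alpha(D^2_1)$. Finally, let
\[
d_G(z)=\frac{1-|z|^2}{|G(z)|}\in(0,\infty],\qquad
W_\alpha(z)=\begin{cases}\log\dfrac{e}{1-|z|^2},&\alpha=0,\\[2mm] 1,&\alpha>0.\end{cases}
\]

\begin{lettertheorem}[{\cite[Theorems 1.2--1.4]{CM}}]\label{thA}
Assume \eqref{range} and, in addition, that $p>1$ and $s\ge0$. Then $m_\alpha(D^p_s)\subset[\phi_t,M_\alpha(D^p_s)]\subsetneq M_\alpha(D^p_s)$. The first inclusion is an equality if and only if $d_G(z)W_\alpha(z)\to0$ as $|z|\to1$.
\end{lettertheorem}

Two questions remain. The first concerns the excluded parameters, where even the boundedness of $C_t$ is in doubt. In \cite{CM} it is deduced from the univalence of $\phi_t$, but univalence is not enough when $1\le p<2$ and $s$ is close to $p-2$ (Remark~\ref{rem:koch}). Moreover, Anderson, Jovovic and Smith \cite{AJS2} constructed a semigroup that does not act on any of the Besov spaces $D^p_{p-2}$, $1<p<2$.

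The second question is what the maximal subspace is when it is not minimal. This is the case, for instance, for every non-elliptic semigroup. In the Banach range, \cite[Theorem 1]{Bl13} identifies it as the closure of $\{f\in X:Gf'\in X\}$, but this gives no direct test for membership.

We answer both questions. Our first result shows that the failure found in \cite{AJS2} occurs only at the endpoint.

\begin{theorem}\label{th:action}
Assume \eqref{range}, and let $(\phi_t)$ be any semigroup. The operators $C_t$ are bounded on $D^p_s$ and on $M_\alpha(D^p_s)$, uniformly for $t$ in bounded intervals. They form a strongly continuous semigroup on $D^p_s$ and on $m_\alpha(D^p_s)$, and
\[
m_\alpha(D^p_s)\subset[\phi_t,M_\alpha(D^p_s)]\subsetneq M_\alpha(D^p_s).
\]
\end{theorem}

The next two theorems are the main results. They describe the maximal subspace with no assumption on the semigroup.

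\begin{theorem}\label{th:pos}
Assume \eqref{range} with $\alpha>0$. A function $f\in M_\alpha(D^p_s)$ belongs to $[\phi_t,M_\alpha(D^p_s)]$ if and only if
\begin{equation}\label{condpos}
\lim_{\delta\to0}\nm{\one_{\{d_G<\delta\}}\,f^\flat}_*=0.
\end{equation}
\end{theorem}

Thus $f$ must satisfy the ``little-o'' condition where the flow is fast in the hyperbolic metric, and nothing is required elsewhere. For rotations the sets $\{d_G\ge\delta\}$ are compact, and we recover $m_\alpha(D^p_s)$. For parabolic and hyperbolic groups of automorphisms they are horodisks and lens-shaped regions, respectively.

\begin{theorem}\label{th:zero}
Assume \eqref{range} with $\alpha=0$. Let $f\in M_0(D^p_s)$ and $F=Gf'$. Then $f\in[\phi_t,M_0(D^p_s)]$ if and only if both of the following conditions hold.
\begin{enumerate}
\item[(a)] $\nm{\one_{\{d_G<\delta\}}\,d_G\,F^\flat}_*\to0$ as $\delta\to0$.
\item[(b)] With $\beta$ the hyperbolic distance and $z$ ranging over the points where $G\neq0$,
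\[
\lim_{\delta\to0}\ \sup\big\{d_G(z)|F(z)-F(w)|:\ d_G(z)\le d_G(w),\ d_G(z)\beta(z,w)\le\delta\big\}=0 .
\]
\end{enumerate}
\end{theorem}

Condition (b) does not involve $p$ or $s$, and the proof shows that it characterizes $[\phi_t,\B]$ by itself. For $\alpha>0$ we can compare any two semigroups, by a criterion that is independent of all three parameters.

\begin{theorem}\label{th:comp}
Assume \eqref{range} with $\alpha>0$, and let $(\phi_t)$, $(\psi_t)$ be semigroups with generators $G$, $H$. Then
\[
[\phi_t,M_\alpha(D^p_s)]\subset[\psi_t,M_\alpha(D^p_s)]
\]
if and only if every sequence $(z_n)\subset\D$ with $d_H(z_n)\to0$ also satisfies $d_G(z_n)\to0$.
\end{theorem}

The case $\alpha>0$ of Theorem~\ref{thA} corresponds to $\psi_t(z)=e^{it}z$. We do not obtain a comparison criterion of this kind for $\alpha=0$, but minimality is settled for all parameters.

\begin{theorem}\label{th:min}
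Assume \eqref{range}. The following are equivalent.
\begin{enumerate}
\item[(i)] $[\phi_t,M_\alpha(D^p_s)]=m_\alpha(D^p_s)$.
\item[(ii)] $[\phi_t,M_\alpha(D^p_s)]$ is separable.
\item[(iii)] $d_G(z)W_\alpha(z)\to0$ as $|z|\to1$.
\end{enumerate}
\end{theorem}

Compare \cite{ACR} for the corresponding questions on mixed norm spaces. Theorem~\ref{th:min} also shows that Theorem~\ref{th:pos} is false for $\alpha=0$. Indeed, the generator $G(z)=-z(1-z)\log\frac{e}{1-z}$ has $d_G\to0$ at the boundary, so that \eqref{condpos} defines $m_0(D^p_s)$, but it violates (iii).

The proofs in \cite{Bl13,CD,CM} go through Volterra operators. We use instead a weighted Hardy inequality, Proposition~\ref{hardy}, whose weight is built from $G$. It rests on the Berkson--Porta formula and on the fact that $(1+z)/(1-z)$ is $p$-integrable against $(1-|z|^2)^s\,dA$ exactly when $s>\max\{-1,p-2\}$. We apply it once to bound $C_t$, and once to pass from the derivative of $Gf'$ to $Gf'$ itself.

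Several other ingredients are borrowed. Summation on the dyadic tree is a standard tool for Dirichlet type spaces \cite{ARS}. Averaging along the flow is the argument behind \cite[Theorem 1]{Bl13}. The sums of sparse test functions, normalized by the norms of their Volterra images, follow the scheme of \cite{CD,CM}.

Section~\ref{s2} fixes the notation and collects facts about the flow. Section~\ref{s3} contains what we need about the spaces. The Hardy inequality and the boundedness of $C_t$ are proved in Section~\ref{s4}. Section~\ref{s5} contains the estimates for $f\circ\phi_t-f$, and the theorems are proved in Section~\ref{s6}.

We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Constants may depend on the exponents, on fixed hyperbolic radii and on the semigroup. They do not depend on functions, on points of $\D$, on $\delta$, or on $t\in[0,1]$.

\section{Notation and definitions}\label{s2}

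From now on \eqref{range} is assumed, and
\[
X=M_\alpha(D^p_s),\qquad X_0=m_\alpha(D^p_s),\qquad \e=s+2-p,\qquad \gamma=\min\{p,1\}.
\]
Thus $\e>\max\{\alpha p,1-p\}$, and $\nm{\cdot}_a^\gamma$ is countably subadditive.

Let $\beta$ be the distance induced by $|dz|/(1-|z|^2)$, and let $\Delta(z,r)$ be the open $\beta$-disk with center $z$ and radius $r$. We write
\[
k_a(z)=1-|\sigma_a(z)|^2\asymp e^{-2\beta(a,z)},\qquad \M_ru(z)=\sup_{\Delta(z,r)}u .
\]
For holomorphic $f$, Cauchy's estimate gives $f^\flat\lesssim\M_1|f|$. Also, $|f(z)-f(w)|$ is at most $\beta(z,w)$ times the supremum of $f^\flat$ on the geodesic from $z$ to $w$. For a self-map $\phi$ of $\D$ put $\phi^\#=\phi^\flat/(1-|\phi|^2)$. Then
\[
(f\circ\phi)^\flat=\phi^\#\cdot(f^\flat\circ\phi),\qquad \phi^\#\le1,\qquad k_a\le k_{\phi(a)}\circ\phi,
\]
where the two inequalities are the Schwarz--Pick lemma. We will also use
\begin{equation}\label{zeta}
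|\zeta-z|\le2|1-\bar bz|\qquad(z\in\D,\ b=|b|\zeta\in\overline\D,\ \zeta\in\T).
\end{equation}
Arc length on $\T$ is normalized by $|\T|=1$, and $S(I)=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1\}$.

The following facts can be found in \cite{BP,BCD}. Each $\phi_t$ is univalent, and
\begin{equation}\label{flow}
\partial_t\phi_t=G\circ\phi_t=G\,\phi_t'.
\end{equation}
There are a unique $\tau\in\overline\D$ and a holomorphic $P$ with $\re P\ge0$ such that
\[
G(z)=(\tau-z)(1-\bar\tau z)P(z).
\]
If $\tau\in\D$ (the elliptic case), then $\phi_t(\tau)=\tau$ and $\phi_t'(\tau)=e^{tG'(\tau)}$. If $\tau\in\T$, then $\phi_t\to\tau$ pointwise as $t\to\infty$. Since $G\not\equiv0$, the function $P$ has no zeros.

To remove the pole of $d_G$ at $\tau$ we set
\[
\nu(z)=\frac{1-|z|^2}{|1-\bar\tau z|^2|P(z)|}=|\sigma_\tau(z)|\,d_G(z),\qquad E_\delta=\{\nu<\delta\}.
\]
Here $|\sigma_\tau|\equiv1$ if $\tau\in\T$. If $\sigma$ is an automorphism of $\D$, the semigroup $\sigma^{-1}\circ\phi_t\circ\sigma$ has generator $(G\circ\sigma)/\sigma'$ and distinguished point $\sigma^{-1}(\tau)$. So conjugation replaces $d_G$ and $\nu$ by $d_G\circ\sigma$ and $\nu\circ\sigma$.

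\begin{lemma}\label{nu}
The following hold for $z,w\in\D$ and $t\ge0$.
\begin{enumerate}
\item[(i)] $\nu(z)\le e^{8\beta(z,w)}\nu(w)$.
\item[(ii)] $\nu\le d_G$, and there is $\delta_0\in(0,1/2)$ such that $d_G\le2\nu$ on $E_{\delta_0}$.
\item[(iii)] $d_G(z)\le d_G(\phi_t(z))$, $\ \beta(z,\phi_t(z))\le t/d_G(z)$, and $\nu(\phi_t(z))\le\nu(z)+8t$.
\item[(iv)] $\phi_t^\#\asymp\nu/(\nu\circ\phi_t)$ for $0\le t\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Schwarz lemma gives $(1-|z|^2)|P'|\le2\re P$. Hence the gradients of $\log(1-|z|^2)$, $\log|1-\bar\tau z|^2$ and $\log|P|$ are at most $2$, $4$ and $2$ times $(1-|z|^2)^{-1}$.

(ii) If $\tau\in\D$, take $\delta_0$ smaller than the minimum of $\nu$ on $\{|\sigma_\tau|\le1/2\}$. If $\tau\in\T$, then $\nu=d_G$.

(iii) By \eqref{flow}, $\phi_t^\#=d_G/(d_G\circ\phi_t)$ away from $\tau$, which gives the first inequality. The orbit of $z$ has hyperbolic speed $1/d_G(\phi_t(z))\le1/d_G(z)$, which gives the second. By (i), the derivative of $\nu$ along an orbit is at most $8\nu/d_G\le8$.

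(iv) We must show that $|\sigma_\tau\circ\phi_t|\asymp|\sigma_\tau|$ when $\tau\in\D$. The map $g=\sigma_\tau\circ\phi_t\circ\sigma_\tau$ is univalent, fixes $0$, and has $|g'(0)|\ge e^{-|G'(\tau)|}$. Koebe's growth theorem and the Schwarz lemma give $|g'(0)||w|/4\le|g(w)|\le|w|$.
\end{proof}

In particular, $\{d_G<\delta\}\subset E_\delta\subset\{d_G<2\delta\}$ for $\delta\le\delta_0$. Each compact subset of $\D$ is disjoint from $E_\delta$ when $\delta$ is small.

\section{Basics on $M_\alpha(D^p_s)$}\label{s3}

We recall a standard description of Carleson measures (see \cite[Section 3]{CM}). For $x,y>0$ and a positive measure $\mu$ on $\D$,
\[
\sup_{a\in\D}\int_\D\frac{(1-|a|^2)^y}{|1-\bar az|^{x+y}}\,d\mu(z)\asymp\sup_I\frac{\mu(S(I))}{|I|^x}.
\]
With $x=\e-\alpha p$ and $y=\e+\alpha p$ this gives
\begin{equation}\label{box}
\nm{u}_*^p\asymp\sup_I\,|I|^{\alpha p-\e}\int_{S(I)}u^p(1-|z|^2)^\e\,d\lambda .
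\end{equation}

\begin{lemma}\label{submean}
Let $f$ be holomorphic. Then $(1-|z|^2)^\alpha f^\flat(z)\lesssim\nm{f^\flat}_z$. If $E\subset\D$ and $E'$ is the open $\beta$-neighborhood of $E$ of radius $1$, then
\[
\nm{\M_r(\one_Eu)}_a\lesssim\nm{\one_{E'}u}_a\qquad\text{for }u=f^\flat\text{ and for }u=\nu f^\flat .
\]
\end{lemma}

\begin{proof}
By subharmonicity of $|f'|^p$ and Lemma~\ref{nu}(i), both choices of $u$ satisfy $u(w)^p\lesssim\int_{\Delta(w,1)}u^p\,d\lambda$. This gives the first claim. It also gives $\M_r(\one_Eu)(z)^p\lesssim\int_{\Delta(z,r+1)}\one_{E'}u^p\,d\lambda$. Integrate against $k_a^\e\,d\lambda$ and use Fubini's theorem, noting that $k_a\asymp k_a(z)$ on $\Delta(z,r+1)$.
\end{proof}

We will often use that $E_\delta'\subset E_{e^8\delta}$.

\begin{lemma}\label{tail}
Let $\nm{u}_*<\infty$. Then $\nm{u}_a\to0$ as $|a|\to1$ if and only if $\nm{\one_{\{|z|>r\}}u}_*\to0$ as $r\to1$.
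\end{lemma}

\begin{proof}
For fixed $r$ we have $\nm{\one_{\{|z|\le r\}}u}_a^p\le C_r(1-|a|^2)^\e\nm{u}_0^p$, which proves the ``if'' part. Conversely, $\nm{u}_a$ is small for $|a|>R$ if $R$ is close to $1$. For $|a|\le R$ we have $\nm{\one_{\{|z|>r\}}u}_a\le C_R\nm{\one_{\{|z|>r\}}u}_0$, which tends to $0$ by dominated convergence.
\end{proof}

\begin{lemma}\label{test}
Let $0\le\theta<1$ satisfy $s-\theta p>-1$, and put
\[
v_{b,\theta}(z)=\frac{(1-|z|^2)^{1-\theta}}{|1-\bar bz|^{1-\theta+\alpha}}.
\]
Then $\sup_{b\in\D}\nm{v_{b,\theta}}_*<\infty$.
\end{lemma}

\begin{proof}
Put $x=s-\theta p>-1$ and $y=p(1-\theta+\alpha)$, so that $x+2-y=\e-\alpha p>0$. By \eqref{box} and \eqref{zeta} it suffices to show that
\[
\int_{S(I)}(1-|z|^2)^x|\zeta-z|^{-y}\,dA\lesssim|I|^{x+2-y}\qquad(\zeta\in\T).
\]
This is clear if the distance from $\zeta$ to $S(I)$ is at least $|I|$. Otherwise $S(I)\subset\{|\zeta-z|\le C|I|\}$. The region where $|\zeta-z|\asymp2^{-j}|I|$ contributes $O((2^{-j}|I|)^{x+2-y})$, and we sum over $j\ge0$.
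\end{proof}

Our test functions are
\[
f_b(z)=\int_0^z\frac{1-|b|^2}{(1-\bar bw)^{2+\alpha}}\,dw,\qquad b\in\D .
\]
They satisfy $f_b^\flat=k_b|1-\bar bz|^{-\alpha}\le2k_b^\theta v_{b,\theta}$. Fixing a small $\theta>0$, we obtain
\begin{equation}\label{bump}
(1-|b|^2)^\alpha f_b^\flat(b)=1,\qquad\nm{f_b^\flat}_*\lesssim1,\qquad\nm{\one_{\D\setminus\Delta(b,R)}f_b^\flat}_*\lesssim e^{-2\theta R},
\end{equation}
with constants independent of $b$ and $R$. By Lemma~\ref{tail}, $f_b\in X_0$. Since $f_0(z)=z$, every function with bounded derivative belongs to $X_0$. Finally, $\nm{\one_{\Delta(b,R)}f_b^\flat}_0^p\le C_R(1-|b|^2)^{\e-\alpha p}$, and so $\nm{f_b^\flat}_0\to0$ as $|b|\to1$.

\begin{lemma}\label{hump}
Let $u_n\ge0$ satisfy $\sup_n\nm{u_n}_*<\infty$ and $\nm{u_n}_0\to0$, and suppose that $\lim_{|a|\to1}\nm{u_n}_a=0$ for each $n$. After passing to a subsequence, the following hold.
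\begin{enumerate}
\item[(i)] For every measurable $E\subset\D$, with $N_E=\sup_n\nm{\one_Eu_n}_*$,
\[
\Big\|\one_E\sum_nu_n\Big\|_*^\gamma\le N_E^\gamma+\sum_n\min\{2^{-n},N_E\}^\gamma .
\]
\item[(ii)] If $\inf_n\nm{u_n}_{a_n}>0$, then $|a_n|\to1$ and $\nm{\sum_{j\ne n}u_j}_{a_n}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis gives $\nm{u_n}_a\to0$ uniformly for $a$ in compact sets. So we can choose inductively the subsequence and radii $0=r_0<r_1<\dots<1$ such that $\nm{u_n}_a\le2^{-n}$ unless $r_{n-1}<|a|\le r_n$. For each $a$ there is then at most one exceptional index, and (i) follows.

In (ii), the uniform convergence forces $|a_n|\to1$. For large $n$ the exceptional index of $a_n$ is $n$. Hence $\sum_{j\neq n}\nm{u_j}_{a_n}^\gamma\to0$ by dominated convergence.
\end{proof}

If $h_n$ are holomorphic with $h_n(0)=0$ and $h_n^\flat\le u_n$, then $\sum_n\nm{h_n^\flat}_0^\gamma<\infty$ along this subsequence. So $\sum_nh_n$ converges locally uniformly, and its sum belongs to $X$ by (i).

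\begin{corollary}\label{bumpsum}
Every sequence with $|b_n|\to1$ has a subsequence for which $f=\sum_nf_{b_n}$ belongs to $X\setminus X_0$ and satisfies
\[
\lim_{n\to\infty}(1-|b_n|^2)^\alpha f^\flat(b_n)=1,\qquad\lim_{R\to\infty}\nm{\one_{\D\setminus\bigcup_n\Delta(b_n,R)}f^\flat}_*=0 .
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{hump} to $u_n=f_{b_n}^\flat$. Part (i) and \eqref{bump} give $f\in X$ and the second limit. By Lemma~\ref{submean}, $\nm{u_n}_{b_n}\gtrsim1$. So part (ii) and Lemma~\ref{submean} give $(1-|b_n|^2)^\alpha(f-f_{b_n})^\flat(b_n)\to0$. This proves the first limit, which implies $f\notin X_0$.
\end{proof}

\section{A Hardy inequality and composition operators}\label{s4}

Call a pair $(q,\eta)$ \emph{regular} if $q>0$ and $\eta>\max\{0,1-q\}$. The pair $(p,\e)$ is regular. The regular pairs form an open set, which is stable under increasing $q$.

For a half-open dyadic arc $I$, let $\hat I$ be its parent and let $T(I)=\{z\in S(I):1-|z|>|I|/2\}$. The sets $T(I)$ partition $\D$, and $\lambda(T(I))\asymp1$. Fix an absolute constant $\varrho$ larger than the hyperbolic diameters of all the sets $T(I)\cup T(\hat I)$, and put
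\begin{align*}
\osc\chi(z)&=\sup\{|\chi(w)-\chi(w')|:\ w,w'\in\Delta(z,\varrho)\},\\
\Gamma_n(a)&=\{z\in\D:\ 2^{-n-1}<1-|\sigma_a(z)|\le2^{-n}\}.
\end{align*}

\begin{lemma}\label{subord}
Let $(q,\eta)$ be regular, let $Q$ be holomorphic with $\re Q\ge0$, and let $b\in T(I)$. Then
\[
\int_{S(I)}|Q|^q(1-|z|^2)^{q+\eta-2}\,dA\le C_{q,\eta}\,|Q(b)|^q|I|^{q+\eta}.
\]
\end{lemma}

\begin{proof}
Put $x=q+\eta-2$, so that $x>-1$ and $q<x+2$. The function $Q\circ\sigma_b$ is subordinate to $i\im Q(b)+\re Q(b)\frac{1+w}{1-w}$. By Littlewood's subordination principle,
\[
\int_\D|Q\circ\sigma_b|^q(1-|w|^2)^x\,dA\lesssim|Q(b)|^q\int_\D\frac{(1-|w|^2)^x}{|1-w|^q}\,dA\lesssim|Q(b)|^q .
\]
Now substitute $w=\sigma_b(z)$, and use $|\sigma_b'|\asymp|I|^{-1}$ on $S(I)$.
\end{proof}

\begin{proposition}\label{hardy}
Let $(q,\eta)$ be regular. For every $a\in\D$ and every continuous $\chi:\D\to[0,\infty)$,
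\[
\int_\D\chi\,\nu^qk_a^\eta\,d\lambda\lesssim\int_\D(\osc\chi)\,\nu^qk_a^\eta\,d\lambda+\sum_{n\ge0}2^{-n\eta}\sup_{\Gamma_n(a)}(\chi\nu^q).
\]
The constant depends only on $q$ and $\eta$.
\end{proposition}

\begin{proof}
Conjugating the semigroup by $\sigma_a$, we may assume that $a=0$. Let
\[
d\mu=\nu^qk_0^\eta\,d\lambda=|1-\bar\tau z|^{-2q}\,|P|^{-q}(1-|z|^2)^{q+\eta-2}\,dA .
\]
By Lemma~\ref{nu}(i), $\mu(T(I))\asymp\nu(b)^q|I|^\eta$ for any $b\in T(I)$, and $\mu(T(I))\asymp\mu(T(\hat I))$.

Call a dyadic arc $I\ne\T$ \emph{good} if $|1-\bar\tau z|\ge|I|$ on $S(I)$, and call all other dyadic arcs \emph{bad}. Dyadic subarcs of good arcs are good. By \eqref{zeta}, the number of bad arcs in each generation is bounded by an absolute constant.

If $I$ is good and $b\in T(I)$, then $|1-\bar\tau b|\le|1-\bar\tau z|+C|I|\lesssim|1-\bar\tau z|$ for $z\in S(I)$. Lemma~\ref{subord} with $Q=1/P$ therefore gives
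\begin{equation}\label{good}
\mu(S(I))\lesssim\mu(T(I))\qquad(I\text{ good}).
\end{equation}

Let $\chi_I=\sup_{T(I)}\chi$, and let $J(I)$ be the smallest bad arc containing $I$. Then
\[
\chi_I\le\chi_{J(I)}+\sum_{I\subset K\subsetneq J(I)}|\chi_K-\chi_{\hat K}|,
\]
and all the dyadic arcs $K$ in this sum are good. Multiply by $\mu(T(I))$ and sum over $I$. For a bad arc $J$, the sets $T(I)$ with $J(I)=J$ lie in the union of $T(J)$ and the boxes $S(K)$ over the good children $K$ of $J$. Using \eqref{good} in both resulting sums, we get
\[
\int_\D\chi\,d\mu\lesssim\sum_{J\text{ bad}}\chi_J\,\mu(T(J))+\sum_{K\text{ good}}|\chi_K-\chi_{\hat K}|\,\mu(T(K)).
\]
If $|J|=2^{-n}$, then $\chi_J\,\mu(T(J))\lesssim2^{-n\eta}\sup_{\Gamma_n(0)}(\chi\nu^q)$. Also $|\chi_K-\chi_{\hat K}|\le\osc\chi$ on $T(K)$. The proposition follows.
\end{proof}

For a univalent self-map, the next estimate with $q\ge2$ is an area bound. The Hardy inequality lets us lower the exponent when the map belongs to a semigroup.

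\begin{proposition}\label{key}
Let $(q,\e)$ be regular, let $r>0$, and let $\phi=\phi_t$ with $0\le t\le1$. Then
\[
\int_{\phi^{-1}(\Delta(b,r))}(\phi^\#)^qk_a^\e\,d\lambda\lesssim k_{\phi(a)}(b)^\e\qquad(a,b\in\D).
\]
\end{proposition}

\begin{proof}
Denote the integral by $I_q(r)$, and put $N=k_{\phi(a)}(b)$. On $\phi^{-1}(\Delta(b,r))$ we have $k_a\le k_{\phi(a)}\circ\phi\lesssim N$. If $q\ge2$, then $\phi^\#\le1$ and the univalent change of variables $w=\phi(z)$ give
\[
I_q(r)\lesssim N^\e\int_{\phi^{-1}(\Delta(b,r))}(\phi^\#)^2\,d\lambda\le N^\e\lambda(\Delta(b,r))\lesssim N^\e .
\]
It is therefore enough to prove that
\begin{equation}\label{boot}
I_q(r)\lesssim I_{q+1}(r+1+\varrho)+N^\e,
\end{equation}
since at most two applications of \eqref{boot} raise the exponent to $2$ or more.

Let $\omega(w)=\min\{1,(r+1-\beta(b,w))_+\}$ and $\chi=\nu(b)^{-q}\,\omega\circ\phi$. Put $U=\phi^{-1}(\Delta(b,r+1+\varrho))$. By Lemma~\ref{nu}(i) and (iv),
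\[
\nu(b)^{-q}\nu^q\asymp(\phi^\#)^q\quad\text{on }U .
\]
The same two statements and the Schwarz--Pick lemma give $\M_\varrho\phi^\#\lesssim\phi^\#$. As $\omega$ is $1$-Lipschitz for $\beta$, it follows that $\osc(\omega\circ\phi)\lesssim\phi^\#\one_U$.

Finally, $\chi\nu^q\lesssim\one_U$, and $U$ meets $\Gamma_n(a)$ only if $2^{-n}\lesssim N$. So the series in Proposition~\ref{hardy}, taken with $\eta=\e$, is $O(N^\e)$. This proves \eqref{boot}.
\end{proof}

\begin{corollary}\label{subst}
Let $(q,\e)$ be regular and $0\le t\le1$. For every Borel function $u\ge0$ and every $a\in\D$,
\[
\nm{(\phi_t^\#)^{q/p}\,(u\circ\phi_t)}_a\lesssim\nm{\M_1u}_{\phi_t(a)} .
\]
In particular, the operators $C_t$, $0\le t\le1$, are uniformly bounded on $X$ and on $D^p_s$.
\end{corollary}

\begin{proof}
We have $u(\phi_t(z))^p\lesssim\int_{\Delta(\phi_t(z),1)}(\M_1u)^p\,d\lambda$. Fubini's theorem and Proposition~\ref{key} give
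\[
\int_\D(\phi_t^\#)^q(u\circ\phi_t)^pk_a^\e\,d\lambda\lesssim\int_\D(\M_1u)^pk_{\phi_t(a)}^\e\,d\lambda .
\]
Since $\{\phi_t(0):0\le t\le1\}$ is compact, $1-|a|^2\le k_{\phi_t(0)}(\phi_t(a))\lesssim1-|\phi_t(a)|^2$. The inequality follows.

With $q=p$ and $u=f^\flat$, Lemma~\ref{submean} gives $\nm{(f\circ\phi_t)^\flat}_a\lesssim\nm{f^\flat}_{\phi_t(a)}$. Take the supremum over $a$ for $X$, and take $a=0$ for $D^p_s$. In both cases $|f(\phi_t(0))|\lesssim|f(0)|+\nm{f^\flat}_0$.
\end{proof}

\begin{remark}\label{rem:koch}
Univalence alone does not give this corollary. Let $1\le p<2$, and let $\phi$ map $\D$ conformally onto a snowflake domain $\Omega\subset\D$ whose boundary has dimension $D\in(p,2)$. Since $\Omega$ is a quasidisk, $\phi$ is H\"older continuous, with exponent $c$ say. Hence $\operatorname{dist}(\phi(z),\partial\Omega)\asymp\phi^\flat(z)\lesssim(1-|z|)^c$, and
\[
\int_\D(\phi^\flat)^p(1-|z|^2)^\e\,d\lambda\gtrsim\int_\Omega\operatorname{dist}(w,\partial\Omega)^{p+\e/c-2}\,dA(w).
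\]
The last integral diverges if $\e<c(D-p)$. For such $s$, the composition of $\phi$ with the identity function is not in $D^p_s$.
\end{remark}

\section{Estimates along the flow}\label{s5}

Throughout this section $f\in X$, $F=Gf'$ and $g_t=f\circ\phi_t-f$. By \eqref{flow},
\begin{equation}\label{Gg}
Gg_t'=F\circ\phi_t-F .
\end{equation}
Note that $f^\flat=d_G|F|$ away from $\tau$. Thus $\nu|F|\le f^\flat$ everywhere, and $f^\flat\le2\nu|F|$ on $E_{\delta_0}$. Since $g_t(0)\to0$, we have $f\in[\phi_t,X]$ if and only if $\nm{g_t^\flat}_*\to0$. We measure $f$ on $E_\delta$ in three ways:
\[
A_\delta(f)=\nm{\one_{E_\delta}f^\flat}_*,\qquad B_\delta(f)=\nm{\one_{E_\delta}\nu\,(Gf')^\flat}_*,\qquad\Lambda_\delta(f)=\sup_{E_\delta}(1-|z|^2)^\alpha f^\flat .
\]

\subsection{Sufficient conditions}

\begin{lemma}\label{slow}
For each $\delta>0$, $\ \nm{\one_{\D\setminus E_\delta}g_t^\flat}_*\to0$ as $t\to0$.
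\end{lemma}

\begin{proof}
Let $t\le e^{-8}\delta$, $z\notin E_\delta$ and $w\in\Delta(z,1)$. By Lemma~\ref{nu}, $d_G(w)\ge e^{-8}\delta$, and so $\beta(w,\phi_t(w))\le e^8t/\delta\le1$. Hence $|g_t(w)|\le e^8t\delta^{-1}\M_2f^\flat(z)$. Cauchy's estimate gives $g_t^\flat(z)\lesssim t\delta^{-1}\M_2f^\flat(z)$, and we apply Lemma~\ref{submean}.
\end{proof}

\begin{lemma}\label{suff}
If $A_\delta(f)\to0$ as $\delta\to0$, then $f\in[\phi_t,X]$.
\end{lemma}

\begin{proof}
For $t\le\delta\le1$ we have $\phi_t(E_\delta)\subset E_{9\delta}$ by Lemma~\ref{nu}(iii). Therefore
\[
\one_{E_\delta}g_t^\flat\le\one_{E_\delta}f^\flat+\phi_t^\#\cdot(\one_{E_{9\delta}}f^\flat)\circ\phi_t .
\]
Corollary~\ref{subst} and Lemmas~\ref{submean} and~\ref{slow} give $\limsup_{t\to0}\nm{g_t^\flat}_*\lesssim A_{9e^8\delta}(f)$. Let $\delta\to0$.
\end{proof}

The next lemma is the second application of the Hardy inequality.

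\begin{lemma}\label{H2}
Let $\kappa=e^{16\varrho+8}$. For $0<\delta<\delta_0$,
\[
A_{\delta^2}(f)^p\lesssim\nm{f^\flat}_*^{p-\gamma}B_{\kappa\delta}(f)^\gamma+\Lambda_\delta(f)^p+\frac{\nm{f^\flat}_*^p}{\log(1/\delta)} .
\]
\end{lemma}

\begin{proof}
Let $\omega(x)$ be equal to $1$ for $x\le\delta^2$, equal to $0$ for $x\ge\delta$, and linear in $\log x$ in between. We apply Proposition~\ref{hardy} with $(q,\eta)=(p,\e)$ and $\chi=|F|^p\,\omega(\nu)$, and multiply by $(1-|a|^2)^{\alpha p}$. The left side is then at least $2^{-p}\nm{\one_{E_{\delta^2}}f^\flat}_a^p$.

By Lemma~\ref{nu}(i), $\osc\omega(\nu)\lesssim1/\log(1/\delta)$, and $\osc\chi$ vanishes outside $E_{e^{8\varrho}\delta}$. The elementary inequality $|x^p-y^p|\lesssim\max\{x,y\}^{p-\gamma}|x-y|^\gamma$ gives
\[
\osc(|F|^p)\lesssim(\M_\varrho|F|)^{p-\gamma}(\M_\varrho F^\flat)^\gamma .
\]
Using $\nu|F|\le f^\flat$ and Lemma~\ref{nu}(i) again, we obtain
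\[
\nu^p\osc\chi\lesssim(\M_\varrho f^\flat)^{p-\gamma}\big(\M_\varrho(\one_{E_{e^{16\varrho}\delta}}\nu F^\flat)\big)^\gamma+\frac{(\M_\varrho f^\flat)^p}{\log(1/\delta)} .
\]
By H\"older's inequality and Lemma~\ref{submean}, the oscillation integral is bounded by the first and third terms in the statement.

On $\Gamma_n(a)$ we have $(1-|a|^2)/(1-|z|^2)\le4/k_a(z)\le2^{n+3}$. Since $\chi\nu^p\le\one_{E_\delta}(f^\flat)^p$,
\[
(1-|a|^2)^{\alpha p}\sum_n2^{-n\e}\sup_{\Gamma_n(a)}(\chi\nu^p)\lesssim\Lambda_\delta(f)^p\sum_n2^{-n(\e-\alpha p)}\lesssim\Lambda_\delta(f)^p .
\]
Take the supremum over $a$.
\end{proof}

\subsection{Necessary conditions}

The proof of the next lemma averages $p$-th powers rather than functions, so that it also applies when $p<1$.

\begin{lemma}\label{necB}
If $f\in[\phi_t,X]$, then $B_\delta(f)\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Let $\delta<\delta_0$, $0<\xi<1$ and $z\in E_\delta$. Put $h=\xi\nu(z)\le\delta$ and $\Phi(x)=F(\phi_x(z))$. By Lemma~\ref{nu}(iii), $\phi_x(z)\in\Delta(z,1)$ for $0\le x\le h$.

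Every holomorphic $V$ satisfies $|GV'|\le V^\flat/\nu\lesssim\nu^{-1}\M_1|V|$. Applying this twice to $\Phi''(x)=(G(GF')')(\phi_x(z))$ gives
\[
|\Phi''(x)|\lesssim\nu(z)^{-2}\M_3|F|(z)\lesssim\nu(z)^{-3}\M_3f^\flat(z)\qquad(0\le x\le h).
\]
Also $|\Phi'(0)|=F^\flat(z)/d_G(z)\ge F^\flat(z)/(2\nu(z))$. By Taylor's formula,
\begin{equation}\label{taylor}
\nu(z)F^\flat(z)\lesssim\xi^{-1}\nu(z)|F(\phi_h(z))-F(z)|+\xi\,\M_3f^\flat(z),
\end{equation}
with a constant independent of $\xi$.

The step $h$ depends on $z$. To remove this dependence, note that by \eqref{Gg} and the semigroup law, for every $x\ge0$,
\[
F(\phi_h(z))-F(z)=(Gg_{x+h}')(z)-(Gg_x')(\phi_h(z)).
\]
Hence $\nu(z)|F(\phi_h(z))-F(z)|\lesssim\M_1g_{x+h}^\flat(z)+\M_1g_x^\flat(z)$. Insert this in \eqref{taylor}, raise to the power $p$, and average over $x\in[0,\delta]$. On $E_\delta$ we get
\[
(\nu F^\flat)^p\lesssim\frac{1}{\xi^p\delta}\int_0^{2\delta}(\M_1g_x^\flat)^p\,dx+\xi^p(\M_3f^\flat)^p .
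\]
Fubini's theorem and Lemma~\ref{submean} now give
\[
B_\delta(f)\lesssim\xi^{-1}\sup_{0\le x\le2\delta}\nm{g_x^\flat}_*+\xi\nm{f^\flat}_* .
\]
Let $\delta\to0$, and then $\xi\to0$.
\end{proof}

\begin{lemma}\label{necP}
Suppose that $\sup_\D(1-|z|^2)^\alpha g_t^\flat\to0$ as $t\to0$. By Lemma~\ref{submean}, this holds if $f\in[\phi_t,X]$. Then for each $\xi>0$ there is a constant $C=C(\xi,f)$ such that
\begin{equation}\label{pointwise}
(1-|z|^2)^\alpha f^\flat(z)\le\xi+C\,d_G(z)W_\alpha(z)\qquad(z\in\D).
\end{equation}
If $\alpha=0$, condition \textup{(b)} of Theorem~\ref{th:zero} also holds.
\end{lemma}

\begin{proof}
Let $\tilde f=\frac1t\int_0^tf\circ\phi_x\,dx$, with $t$ so small that $(1-|z|^2)^\alpha(f-\tilde f)^\flat\le\xi$ on $\D$. By \eqref{flow}, $\tilde F:=G\tilde f'$ equals $g_t/t$. So $\tilde F^\flat\le C(1-|z|^2)^{-\alpha}$. Integrating along radii gives $|\tilde F|\le C'(1-|z|^2)^{-\alpha}W_\alpha$. Since $\tilde f^\flat=d_G|\tilde F|$ away from $\tau$, we obtain \eqref{pointwise}.

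If $\alpha=0$, then $|F-\tilde F|\le\xi/d_G$ and $|\tilde F(z)-\tilde F(w)|\le C\beta(z,w)$. For $d_G(z)\le d_G(w)$ with $G(z)\ne0$, this gives
\[
d_G(z)|F(z)-F(w)|\le2\xi+C\,d_G(z)\beta(z,w),
\]
and (b) follows.
\end{proof}

\section{Main results on semigroups}\label{s6}

\subsection{Description of the maximal subspace}

By Lemma~\ref{nu}(ii), condition \eqref{condpos} is equivalent to $A_\delta(f)\to0$, and condition (a) of Theorem~\ref{th:zero} is equivalent to $B_\delta(f)\to0$.

\begin{proof}[Proof of Theorem~\ref{th:pos}]
Sufficiency is Lemma~\ref{suff}. Conversely, let $f\in[\phi_t,X]$. Then $B_\delta(f)\to0$ by Lemma~\ref{necB}, and $\Lambda_\delta(f)\to0$ by \eqref{pointwise}, because $W_\alpha=1$. Lemma~\ref{H2} gives $A_\delta(f)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:zero}]
Necessity follows from Lemmas~\ref{necB} and~\ref{necP}. Conversely, assume (a) and (b). By \eqref{Gg},
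\[
g_t^\flat(z)=d_G(z)|F(\phi_t(z))-F(z)|\qquad(z\ne\tau).
\]
By Lemma~\ref{nu}(iii), the point $w=\phi_t(z)$ satisfies $d_G(z)\le d_G(w)$ and $d_G(z)\beta(z,w)\le t$. So (b) gives $\sup_\D g_t^\flat\to0$.

Fix $\delta<\delta_0$ and let $t\le\delta$. Lemma~\ref{nu}(iv) implies $\nu\lesssim\nu\circ\phi_t$, and therefore
\[
\nu\,(Gg_t')^\flat\lesssim\nu F^\flat+\phi_t^\#\cdot(\nu F^\flat)\circ\phi_t .
\]
Since $\phi_t(E_{\kappa\delta})\subset E_{9\kappa\delta}$, Corollary~\ref{subst} and Lemma~\ref{submean} give $B_{\kappa\delta}(g_t)\lesssim B_{9e^8\kappa\delta}(f)$. They also give $\nm{g_t^\flat}_*\lesssim\nm{f^\flat}_*$. Now apply Lemma~\ref{H2} to $g_t$, and use Lemma~\ref{slow} on the complement of $E_{\delta^2}$. We obtain
\[
\limsup_{t\to0}\nm{g_t^\flat}_*^p\lesssim\nm{f^\flat}_*^{p-\gamma}B_{9e^8\kappa\delta}(f)^\gamma+\frac{\nm{f^\flat}_*^p}{\log(1/\delta)} .
\]
By (a), the right side tends to $0$ as $\delta\to0$.
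\end{proof}

\subsection{Strong continuity and comparison of semigroups}

\begin{lemma}\label{witness}
Let $|b_n|\to1$, and let $f\in X\setminus X_0$ be the function given by Corollary~\ref{bumpsum}.
\begin{enumerate}
\item[(i)] If $\inf_nd_G(b_n)>0$, then $f\in[\phi_t,X]$.
\item[(ii)] If $d_G(b_n)W_\alpha(b_n)\to0$, then $f\notin[\phi_t,X]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), $c=\inf_n\nu(b_n)>0$ by Lemma~\ref{nu}(ii). By Lemma~\ref{nu}(i), $E_\delta$ lies at distance at least $\frac18\log(c/\delta)$ from every $b_n$. So $A_\delta(f)\to0$ by Corollary~\ref{bumpsum}, and Lemma~\ref{suff} applies. In case (ii), the limit $(1-|b_n|^2)^\alpha f^\flat(b_n)\to1$ contradicts \eqref{pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:action}]
Boundedness follows from Corollary~\ref{subst} and the semigroup law. If $f\in X_0$, then $A_\delta(f)\to0$ by Lemma~\ref{tail}, so $X_0\subset[\phi_t,X]$ by Lemma~\ref{suff}. The polynomials belong to $X_0$ and are dense in $D^p_s$, and $X$ embeds continuously in $D^p_s$. Together with the uniform bounds, this gives strong continuity on $D^p_s$.

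Next we check that $C_tX_0\subset X_0$ for $t\le1$. Choose $q<p$ with $(q,\e)$ regular. For $f\in X_0$ and $r,R<1$,
\[
\one_{\{|z|>r\}}(f\circ\phi_t)^\flat\le\phi_t^\#\cdot(\one_{\{|w|>R\}}f^\flat)\circ\phi_t+\xi^{1-q/p}(\phi_t^\#)^{q/p}\,(f^\flat\circ\phi_t),
\]
where $\xi=\sup_{|z|>r}\phi_t^\flat(z)/(1-R^2)$. The function $\phi_t$ has finite Dirichlet integral, so $\xi\to0$ as $r\to1$. Apply Corollary~\ref{subst} and Lemma~\ref{submean}, and let first $r\to1$ and then $R\to1$. Lemma~\ref{tail} gives $f\circ\phi_t\in X_0$.

Finally, $1/P$ has nonnegative real part, so it has finite radial limits almost everywhere. Pick a point $\zeta\in\T\setminus\{\tau\}$ where such a limit exists, and let $b_n\to\zeta$ radially. Then $d_G(b_n)\lesssim1-|b_n|$, and Lemma~\ref{witness}(ii) shows that $[\phi_t,X]\ne X$. (Radial limits of $G$ are used for the same purpose in \cite{AJS1}.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}]
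If the condition on sequences holds, then each set $\{d_G<\delta\}$ contains a set $\{d_H<\delta'\}$ with $\delta'>0$. The inclusion follows from Theorem~\ref{th:pos}.

If it fails, there is a sequence with $d_H(b_n)\to0$ and $\inf_nd_G(b_n)>0$. Necessarily $|b_n|\to1$. Lemma~\ref{witness}, applied to each of the two semigroups, gives a function in $[\phi_t,X]\setminus[\psi_t,X]$.
\end{proof}

\subsection{Minimality}

\begin{proof}[Proof of Theorem~\ref{th:min}]
\emph{(iii) implies (i).} Let $f\in[\phi_t,X]$. By \eqref{pointwise} and (iii), $(1-|z|^2)^\alpha f^\flat\to0$ as $|z|\to1$, so $\Lambda_\delta(f)\to0$. Lemmas~\ref{necB} and~\ref{H2} give $A_\delta(f)\to0$. By (iii), each $E_\delta$ contains an annulus $\{r<|z|<1\}$. Hence $f\in X_0$ by Lemma~\ref{tail}.

\smallskip
\emph{(i) implies (ii).} By Theorem~\ref{th:action}, each $f\in X_0$ is the limit in $X$ of its dilations $f(e^{-t}z)$. Each dilation is the limit in $X$ of its Taylor polynomials. So $X_0$ is separable.

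\smallskip
\emph{(ii) implies (iii).} Suppose that (iii) fails. We first construct a function in $[\phi_t,X]\setminus X_0$. If $d_G$ does not tend to $0$ at the boundary, Lemma~\ref{witness}(i) provides one.

In the remaining case $\alpha=0$ and $d_G\to0$ at the boundary, but $d_G(b_n)W_0(b_n)\gtrsim1$ for some sequence with $|b_n|\to1$. Since $d_G$ does not decrease along orbits, no orbit tends to the boundary, and so $\tau\in\D$. The spaces and the hypotheses are now M\"obius invariant, so we may assume that $\tau=0$. Then $\nu=|z|d_G$ is bounded and tends to $0$ at the boundary. Proposition~\ref{hardy} with $\chi\equiv1$ gives
\begin{equation}\label{nuCarl}
\sup_{a\in\D}\int_\D\nu^qk_a^\eta\,d\lambda<\infty\qquad\text{for every regular pair }(q,\eta).
\end{equation}
Taking $\eta=\e$ and $q$ slightly less than $p$, we see that $\nm{\nu}_*<\infty$ and $\nm{\one_{\{|z|>r\}}\nu}_*\to0$.

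Let $c_n$ be the point on the radius through $b_n$ with $1-|c_n|=(1-|b_n|)^{1/2}$, and define
\[
F_n(z)=\log\frac{1-\bar c_nz}{1-\bar b_nz},\qquad h_n(z)=\int_0^z\frac{F_n(w)}{G(w)}\,dw .
\]
The function $h_n$ is holomorphic because $F_n(0)=0$. We have $F_n\to0$ locally uniformly, $|F_n(z)/z|\lesssim W_0(z)$, and
\[
F_n(b_n)\ge\tfrac12\log\frac1{1-|b_n|}-\log2\gtrsim W_0(b_n)
\]
once finitely many terms are discarded.

Each $F_n$ has bounded derivative, so $F_n\in X_0$. Since $F_n^\flat\le v_{b_n,0}+v_{c_n,0}$, Lemma~\ref{test} shows that $(F_n)$ is bounded in $X$. It is also bounded in $D^p_{s'}$ for some $s'<s$, by the same lemma with $s'$ in place of $s$. Together with locally uniform convergence, this gives $\nm{F_n^\flat}_0\to0$.

Next, $h_n^\flat=\nu\,|F_n(z)/z|$. Each $F_n(z)/z$ is bounded, so $h_n\in X_0$ by Lemma~\ref{tail}. Also $h_n^\flat\lesssim\nu W_0$, and $\nm{\nu W_0}_0<\infty$ by \eqref{nuCarl} with $q=p$ and $\eta$ slightly less than $\e$. So $\nm{h_n^\flat}_0\to0$ by dominated convergence. Finally, by Lemma~\ref{submean},
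\[
N_n:=\nm{h_n^\flat}_*\gtrsim h_n^\flat(b_n)=d_G(b_n)F_n(b_n)\gtrsim1 .
\]

Thus Lemma~\ref{hump} applies to $u_n=(h_n^\flat+F_n^\flat)/N_n$. Along a subsequence, the functions
\[
f=\sum_n\frac{h_n}{N_n}\qquad\text{and}\qquad Gf'=\sum_n\frac{F_n}{N_n}
\]
both belong to $X$. Conditions (a) and (b) of Theorem~\ref{th:zero} are immediate when $Gf'\in X\subset\B$, so $f\in[\phi_t,X]$. Choose $a_n$ with $\nm{h_n^\flat}_{a_n}\ge N_n/2$. By Lemma~\ref{hump}(ii), $|a_n|\to1$ and $\liminf_n\nm{f^\flat}_{a_n}\ge1/2$. Hence $f\notin X_0$.

In both constructions the series may be restricted to any set $J$ of indices, and the same estimates show that its sum $f_J$ belongs to $[\phi_t,X]$. If the symmetric difference of $J$ and $J'$ is infinite, Lemma~\ref{hump}(ii) gives $\nm{(f_J-f_{J'})^\flat}_*\gtrsim1$. There are uncountably many sets of integers with pairwise infinite symmetric differences. So $[\phi_t,X]$ is not separable.
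\end{proof}

\end{document}
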